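\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Rfo}{\ensuremath{\mathsf{R}_1}}
\newcommand{\SF}{\ensuremath{\mathsf{SF}}}
\newcommand{\EFred}{\ensuremath{\mathsf{eFrege}{+}\forall\mathsf{red}}}
\newcommand{\IRcalc}{\mbox{\sf IR-calc}}
\newcommand{\IRMcalc}{\mbox{\sf IRM-calc}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\Skn}{\mathit{Sk}^{\uparrow}}
\newcommand{\nand}{\mathbin{\uparrow}}
\newcommand{\ite}{\mathit{ite}}
\newcommand{\impl}{\rightarrow}
\newcommand{\lequiv}{\leftrightarrow}
\newcommand{\is}{\backslash}
\newcommand{\base}{\medskip\noindent{\sf Base}}
\newcommand{\ih}{\medskip\noindent{\sf IH}}
\newcommand{\step}{\medskip\noindent{\sf Step}}
\newcommand{\sccase}[1]{\medskip\noindent{\sc Case~#1}}
\renewcommand{\qed}{\hfill\ensuremath{\square}}

\title{Linearly Many Inferences Suffice\\ for QBFs and Tautologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
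\institute{}

\begin{document}

\maketitle

\begin{abstract}
A quantified Boolean formula (QBF) can be refuted by translating it
into first-order clauses and applying first-order resolution. We add
three fixed clauses to the usual translation and show that then
\emph{every} false QBF of size $n$ has a refutation with $O(n)$
inferences. The inferences can be listed in polynomial time, although
the terms they produce may be exponentially large. The same argument
gives every propositional tautology of size $n$ a proof with $O(n)$
lines in any Frege system with the substitution rule. This is optimal
and closes the gap between an almost linear lower bound and an
exponential upper bound. For intuitionistic logic, polynomially many
lines suffice. If symbols are counted instead of inferences,
resolution with the three clauses polynomially simulates extended QBF
Frege, and it is strictly stronger unless
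$\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Quantified Boolean formulas (QBFs) can be refuted in calculi designed
for them, or they can be translated into first-order clauses and given
to a first-order prover \cite{SLB12}. Egly \cite{Egly16} compared the
two routes. He showed that first-order resolution (\Rfo) on the
skolemized translation polynomially simulates Q-resolution and the
instantiation-based calculus \IRcalc{} \cite{BCJ14}, and that it is
exponentially stronger than both. The gain comes from instantiating
universal variables by terms. He left the comparison with \IRMcalc{}
open and expected that \Rfo{} would need further rules for Skolem
functions. Behind these comparisons lies a general question: how many
inferences can instantiation save?

In propositional logic this is an old question. The traditional
Hilbert calculi have two rules, modus ponens and substitution; today
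they are called substitution Frege systems \cite{CR79}. Without
substitution, a polynomial bound on the number of lines needed for
tautologies would imply $\mathsf{NP}=\mathsf{coNP}$ \cite{CR79}. With
substitution, the number of \emph{symbols} is polynomially related to
that in extended Frege \cite{Dowd85,KP89}. The number of \emph{lines}
has remained undetermined. It can be exponentially smaller than
without substitution for special formulas, such as long chains of
negations \cite{Kra89}. Buss \cite{Buss95} raised the problem of lower
bounds, and Urquhart \cite{Urq97} proved that some tautologies of size
$O(n)$ need $\Omega(n/\log n)$ lines (see also \cite{Urq05}). To our
knowledge, no subexponential upper bound for all tautologies has been
available.

We show that instantiation saves all but linearly many inferences, for
every tautology and for every false QBF. The proof keeps an
exponentially large branching program inside a single line. One
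substitution copies the program, and one substitution executes all its
tests of a given variable. That copying and unification can evaluate
QBFs is known from the complexity of type inference in ML
\cite{KM89,Mai90}, and we owe this idea to that work. The additional
task here is to turn such a computation into a proof of a prescribed
formula. Every line has to be valid, and exponentially many tests have
to be justified by a constant number of inferences.

The lines of our proofs are large, so the bounds do not yield a
polynomially bounded proof system in the sense of \cite{CR79}. They
show that any hardness of these calculi is due to the size of terms.
We treat the size measure separately.

\smallskip
\noindent
\emph{Contributions.}
\vspace*{-0.5em}
\begin{enumerate}
\item We extend the skolemized translation by three clauses which do
  not depend on the input. Theorem~\ref{thm:main} shows that every
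  false QBF of size $n$ then has an \Rfo{} refutation of length
  $O(n)$. No search is needed to find its inferences.

\item We show in Theorem~\ref{thm:sf} that a tautology with $d$
  distinct subformulas has a proof with $O(d)$ lines in every
  substitution Frege system. The worst case is $\Theta(n)$ lines for
  $n$ symbols, and $\Theta(n/\log n)$ lines for $n$ letters over a
  finite alphabet (Corollary~\ref{cor:tight}).

\item We obtain a polynomial bound for intuitionistic logic
  (Theorem~\ref{thm:ipc}), where exponentially many lines are
  necessary without substitution \cite{Hru07}.

\item With respect to size, \Rfo{} with the three clauses polynomially
  simulates extended QBF Frege \cite{BBCP20} (Theorem~\ref{thm:sim}),
  and with it \IRMcalc{} and the instantiation-based calculi of
  \cite{Egly16} (Corollary~\ref{cor:sim}). The converse simulation
  would imply $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$
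  (Theorem~\ref{thm:sep}).
\end{enumerate}

\noindent
\emph{Structure.} Sect.~\ref{sec:prel} fixes notation and
Sect.~\ref{sec:trans} defines the translation.
Sect.~\ref{sec:calculi} relates \Rfo{} to substitution Frege systems.
Sect.~\ref{sec:eval} contains the main construction, from which the
bounds on length follow in Sect.~\ref{sec:bounds}.
Sect.~\ref{sec:size} deals with size, and Sect.~\ref{sec:concl} lists
open problems.

\section{Preliminaries}\label{sec:prel}

We use standard notions of first-order resolution; see \cite{Lei97}.

A closed QBF in \emph{prenex conjunctive normal form} (PCNF) is a
formula $\Phi=Q_1x_1\ldots Q_kx_k\,M$, where
$Q_i\in\{\forall,\exists\}$ and the \emph{matrix} $M$ is a set of
clauses over $x_1,\ldots,x_k$. We assume that no clause of $M$ is
empty. The size $\|\Phi\|$ is $k$ plus the number of literal
occurrences in $M$.

A \emph{substitution} $\{v_1\is t_1,\ldots,v_m\is t_m\}$ replaces
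finitely many variables simultaneously and is written post-fix. An
expression $s$ \emph{generalizes} $t$ if $t=s\theta$ for some
substitution $\theta$. In this case $s$ has at most as many symbol
occurrences as $t$.

First-order clauses are sets of literals. An \emph{\Rfo{} deduction}
from a clause set is a sequence of clauses, each of which is an input
clause, a factor of an earlier clause, or a binary resolvent of
variable-disjoint variants of two earlier clauses. Both rules unify
two atoms by a most general unifier (mgu). There is no other form of
instantiation. A \emph{refutation} ends in the empty clause $\Box$.
The \emph{subsumption theorem} states that, if a non-tautological
clause $D$ follows from a clause set, then \Rfo{} derives a clause $C$
with $C\theta\subseteq D$ for some $\theta$.

In every calculus, the \emph{length} of a deduction is its number of
lines, and its \emph{size} is its number of symbol occurrences. A line
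may be used several times. A calculus \emph{polynomially simulates}
another one if refutations in the latter can be replaced by
refutations of the same QBF (or of its translation) in the former with
a polynomial increase in size.

\section{A translation of QBFs with a symbol for a connective}
\label{sec:trans}

We recall the translation studied in \cite{SLB12,Egly16}. Let $\Phi$
be a closed PCNF with matrix $M$. The substitution $\sigma_\Phi$ maps
each existential variable $e$ to the Skolem term $f_e(u_1,\ldots,u_r)$,
where $u_1,\ldots,u_r$ are the universal variables left of $e$. Let
$p$ be a unary predicate symbol and let $0$ and $1$ be constants. The
clause set $\Sk(\Phi)$ consists of $p(1)$, $\neg p(0)$ and the clauses
of $M$ with every variable $x$ replaced by $p(x\sigma_\Phi)$.

This translation has terms for the two truth constants. We add a
binary function symbol $\nand$, written infix, for the Sheffer stroke.

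\begin{definition}
The clause set $\Skn(\Phi)$ consists of $\Sk(\Phi)$ and the clauses
\begin{gather*}
N_1\colon\ p(x)\lor p(x\nand y),\qquad
N_2\colon\ p(y)\lor p(x\nand y),\\
N_3\colon\ \neg p(x)\lor\neg p(y)\lor\neg p(x\nand y).
\end{gather*}
\end{definition}

The new clauses are themselves the skolemized translation of a true
QBF, namely of
$\forall x\forall y\exists z\,(z\lequiv\neg(x\land y))$. We write
$\Rfo+\Skn$ for the calculus which refutes $\Phi$ by an \Rfo{}
refutation of $\Skn(\Phi)$. It is sound.

\begin{proposition}\label{prop:sound}
If $\Phi$ is true, then $\Skn(\Phi)$ is satisfiable.
\end{proposition}

\begin{proof}
Take the domain $\{0,1\}$ and let $p$ hold of $1$ only. Interpret
$\nand$ by the Sheffer stroke and the symbols $f_e$ by a winning
strategy of the existential player. \qed
\end{proof}

A term built from variables, $0$, $1$ and $\nand$ is a propositional
formula, and we call it a \emph{formula}. For arbitrary terms we use
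the abbreviations
\begin{align*}
\neg s&:=s\nand 1, &
s\impl t&:=s\nand\neg t,\\
s\land t&:=\neg(s\nand t), &
s\lequiv t&:=(s\impl t)\land(t\impl s),\\
s\lor t&:=\neg s\nand\neg t, &
\ite(r,s,t)&:=(r\land s)\lor(\neg r\land t).
\end{align*}
Inside an argument of $p$, connectives always have this meaning.

\section{Different calculi based on substitution}\label{sec:calculi}

A \emph{Frege system} is a finite, sound and implicationally complete
set of schematic axioms and rules over a finite complete set of
connectives. A \emph{substitution Frege system} has in addition the
rule which infers $A\theta$ from $A$ for any substitution $\theta$
\cite{CR79}. We fix one such system, \SF, over $0$, $1$ and $\nand$.
It has finitely many axioms and the two rules
\[
\frac{A\qquad A\impl B}{B}\ \ \mathsf{MP}
\qquad\qquad
\frac{A}{A\theta}\ \ \mathsf{Subst}.
\]
We allow arbitrary terms as lines of \SF, including terms with Skolem
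symbols. We also allow hypotheses, to which $\mathsf{Subst}$ applies
as to any other line. A \emph{proof} is a deduction without
hypotheses. The \emph{skeleton} of a deduction records, for each line,
the axiom, hypothesis or rule used and the numbers of the premises. It
records neither the lines nor the substitutions.

Suppose that fixed formulas $A_1,\ldots,A_m$ entail a fixed formula
$B$. Then $B\theta$ is derivable from $A_1\theta,\ldots,A_m\theta$ in
a constant number of lines, with a skeleton independent of $\theta$:
prove $A_1\impl(\cdots\impl(A_m\impl B))$, substitute, and apply
$\mathsf{MP}$. We call this an \emph{elementary inference}. Only
finitely many entailments are used in this way in the paper.

We show that \Rfo{} can follow \SF{} deductions. First we turn input
clauses into unit clauses. For a literal $\ell$, let $\overline{\ell}$
be its complement. For a clause $C$, define a formula $F_C$ by
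\[
F_{\ell}=\ell,\qquad
F_{\ell\lor\ell'}=\overline{\ell}\nand\overline{\ell'},\qquad
F_{C\lor\ell}=\neg F_C\nand\overline{\ell}\quad\text{if $|C|\geq 2$}.
\]
Then $F_C$ is equivalent to $C$ and has $O(|C|)$ symbols.

\begin{lemma}\label{lem:unit}
For each clause $C$ of the matrix of $\Phi$, \Rfo{} derives from
$\Skn(\Phi)$ a unit clause which generalizes $p(F_C\sigma_\Phi)$. The
deduction has length $O(|C|)$ and can be computed in polynomial time.
\end{lemma}

\begin{proof}
From $N_3$ and $p(1)$ we get $\neg p(x)\lor\neg p(\neg x)$. Resolving
its second literal with the first literal of $N_1$ and of $N_2$ gives
\[
N_1'\colon\ \neg p(x)\lor p(\neg x\nand y),\qquad
N_2'\colon\ \neg p(y)\lor p(x\nand\neg y).
\]
For a first-order literal $L$, let $L^\circ$ be $\neg t$ if $L=p(t)$
and $t$ if $L=\neg p(t)$. Let $L_1$ and $L_2$ be two literals of a
clause. Resolution with $N_1$ or $N_1'$ replaces $L_1$ by
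$p(L_1^\circ\nand y)$. Resolution with $N_2$ or $N_2'$ replaces $L_2$
by $p(x\nand L_2^\circ)$. Here $x$ and $y$ are new variables, and
factoring merges the two literals into $p(L_1^\circ\nand L_2^\circ)$.
The rest of the clause is unchanged. If $|C|\geq 2$, then $|C|-1$ such
rounds turn the translation of $C$ into $p(F_C\sigma_\Phi)$. A
positive unit clause needs no inference. From a negative one,
$\neg p(t)$, and $N_1$ we get $p(t\nand y)$, which generalizes
$p(\neg t)$. \qed
\end{proof}

The next proof uses the classical technique of condensed detachment
(see \cite{HM90}).

\begin{proposition}\label{prop:lift}
Let $\pi$ be an \SF{} deduction of $0$ from the hypotheses
$F_C\sigma_\Phi$, where $C$ ranges over the matrix of $\Phi$. Let
$\pi$ have length $l$ and size $s$. Then $\Skn(\Phi)$ has an \Rfo{}
refutation of length $O(l+\|\Phi\|)$ and of size polynomial in
$s+\|\Phi\|$. The premises and the selected literals of its inferences
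can be computed in polynomial time from $\Phi$ and the skeleton of
$\pi$.
\end{proposition}

\begin{proof}
Resolving the second literals of $N_3$ and $N_1$ gives
\[
N_4\colon\ \neg p(x)\lor\neg p(x\nand(y\nand z))\lor p(y).
\]
By induction on the position of a line $B$ in $\pi$, we derive a unit
clause $p(B')$ such that $B'$ generalizes $B$.

\sccase{1}: $B$ is a hypothesis. Use Lemma~\ref{lem:unit}, once for
each clause.

\sccase{2}: $B$ is an axiom. In every model of $N_1$, $N_2$, $N_3$,
$p(1)$ and $\neg p(0)$, the truth value of $p(B)$ is the value of the
formula $B$ at the truth values of the atoms $p(x)$. Hence $p(B)$
follows from these five clauses. The subsumption theorem gives a
derivable clause $C$ with $C\theta\subseteq\{p(B)\}$. It is not empty,
since the five clauses are satisfiable, and factoring reduces it to a
unit clause as required. There are finitely many axioms, so the cost
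is constant.

\sccase{3}: $B$ is obtained from $A$ by $\mathsf{Subst}$. Take
$B'=A'$.

\sccase{4}: $B$ is obtained by $\mathsf{MP}$ from $A$ and
$D=A\nand(B\nand 1)$. Rename $N_4$, $p(A')$ and $p(D')$ apart. There
is one substitution which maps $A'$ and $x$ to $A$, $D'$ to $D$, $y$
to $B$, and $z$ to $1$. Therefore we can resolve the second literal of
$N_4$ with $p(D')$, and then the remaining negative literal with
$p(A')$. The two resolvents generalize $\neg p(A)\lor p(B)$ and
$p(B)$, respectively.

\medskip
The unit clause for the last line resolves with $\neg p(0)$ to $\Box$.
The clauses in Case~4 generalize clauses of size $O(s)$, which gives
the bound on the size. The inferences were chosen by looking only at
$\Phi$ and the skeleton. \qed
\end{proof}

\section{Evaluation of expansions by substitution}\label{sec:eval}

Expanding all quantifiers of a closed QBF gives a formula without
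variables which is exponentially large but has a short description. We
show that \SF{} evaluates such a formula in a number of lines linear
in the description.

\begin{definition}
An \emph{expansion sequence} over the variables $y_1,\ldots,y_k$ is a
sequence of formulas $E_1,\ldots,E_m$, each of which is
\begin{enumerate}
\item a constant $0$ or $1$, or
\item a variable $y_j$, or
\item $E'\circ E''$ for earlier members $E',E''$ and
  $\circ\in\{\nand,\land,\lor\}$, or
\item $E'\{y_j\is c\}$ for an earlier member $E'$ and $c\in\{0,1\}$.
\end{enumerate}
Its \emph{description} is the list of these $m$ operations, with
earlier members given by their numbers.
\end{definition}

\begin{proposition}\label{prop:eval}
Let $E_1,\ldots,E_m$ be an expansion sequence over $y_1,\ldots,y_k$
such that $E_m$ contains no variable, and let $v\in\{0,1\}$ be the
value of $E_m$. Then $v\lequiv E_m$ has an \SF{} proof of length
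$O(m+k)$. Its skeleton can be computed in polynomial time from the
description of the sequence.
\end{proposition}

The proof stores assumptions in a conjunction with $k$ slots, one for
each variable. Let $K_0=1$ and $K_j=K_{j-1}\land z_j$ for
$j=1,\ldots,k$. We write $K(B_1,\ldots,B_k)$, or $K(\vec B)$, for
$K_k\{z_1\is B_1,\ldots,z_k\is B_k\}$. The following lemma lets us
merge two such conjunctions slot by slot, and extract one slot, at
constant cost.

\begin{lemma}\label{lem:slots}
There is an \SF{} proof of length $O(k+1)$ which contains the lines
\begin{gather}
K(1,\ldots,1),\label{eq:ones}\\
K(z_1\land z_1',\ldots,z_k\land z_k')\lequiv
\big(K(z_1,\ldots,z_k)\land K(z_1',\ldots,z_k')\big),\label{eq:merge}
\end{gather}
and, for all $j=1,\ldots,k$, the line
\begin{equation}\label{eq:slot}
K(z_1,\ldots,z_k)\lequiv
\big(z_j\land K(z_1,\ldots,z_{j-1},1,z_{j+1},\ldots,z_k)\big).
\end{equation}
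\end{lemma}

\begin{proof}
The versions of (\ref{eq:ones}) and (\ref{eq:merge}) for $K_j$ follow
from those for $K_{j-1}$ by one elementary inference each.

For (\ref{eq:slot}), let $T_k(x)=x$ and $T_{j-1}(x)=T_j(x\land z_j)$.
We derive
\begin{equation}\label{eq:tail}
T_j(x)\lequiv(x\land T_j(1))
\end{equation}
for $j=k,\ldots,1$. For $j=k$ this is a fixed tautology. The line for
$j-1$ follows by an elementary inference from the instances of the
line for $j$ under $\{x\is x\land z_j\}$ and $\{x\is 1\land z_j\}$.
The two $K$-formulas in (\ref{eq:slot}) are $T_j(K_{j-1}\land z_j)$
and $T_j(K_{j-1}\land 1)$. Hence (\ref{eq:slot}) follows by an
elementary inference from two instances of (\ref{eq:tail}). \qed
\end{proof}

Next we represent branching programs by formulas. We reserve two
variables $a$ and $b$, the \emph{exits}, and infinitely many variables
called \emph{nodes}. With every node $w$ we associate two further
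variables $w^0$ and $w^1$. All these variables are distinct from each
other and from $y_1,\ldots,y_k$.

\begin{definition}
A \emph{program} consists of a finite set $W$ of nodes, a \emph{root}
$r\in W\cup\{a,b\}$ and, for every $w\in W$, an index
$i(w)\in\{1,\ldots,k\}$ and two \emph{successors}
$s_0(w),s_1(w)\in W\cup\{a,b\}$. The successor relation is acyclic. We
say that $w$ \emph{tests} $y_{i(w)}$. For $w\in W$ and $c\in\{0,1\}$,
let
\[
\delta(w):=\big(w\lequiv\ite(y_{i(w)},s_1(w),s_0(w))\big),\qquad
\delta^c(w):=\big(w^c\lequiv\ite(c,w^1,w^0)\big).
\]
A \emph{layout} of the program is a tuple $\vec B=(B_1,\ldots,B_k)$,
where $B_j$ is a conjunction, bracketed in any way, of copies of $1$
and of the formulas $\delta(w)$ with $i(w)=j$. Replacing each conjunct
$\delta(w)$ by $\delta^c(w)$ gives the \emph{$c$-pattern}
$\vec B^c=(B_1^c,\ldots,B_k^c)$.
\end{definition}

The formula $\delta(w)$ is an assumption on the variable $w$. In
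contrast, $\delta^c(w)$ is a tautology, and it depends only on the
name $w$ and not on the successors of $w$. Patterns will be used to
discharge all assumptions in one slot together.

\begin{definition}
Let $E$ be a formula over $y_1,\ldots,y_k$. A proof \emph{certifies}
$E$ if there is a program with root $r$ and layout $\vec B$ such that
every node tests a variable occurring in $E$, and the proof contains
the three lines
\begin{gather}
K(\vec B)\impl\big(r\lequiv\ite(E,a,b)\big),\label{eq:main}\\
K(\vec B^0)\qquad\text{and}\qquad K(\vec B^1).\label{eq:pattern}
\end{gather}
\end{definition}

\begin{proof}[of Proposition~\ref{prop:eval}]
We construct by induction on $h$ a proof which certifies
$E_1,\ldots,E_h$. Each step adds a constant number of lines.

\base: $h=0$. Take the proof from Lemma~\ref{lem:slots}. From now on,
any instance of (\ref{eq:merge}) or (\ref{eq:slot}) costs one line.

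\ih: Suppose that $E_1,\ldots,E_h$ are certified and $h<m$.

\step: Let $E=E_{h+1}$.

\sccase{1}: $E$ is a constant. Take no nodes and $B_j=1$ for all $j$.
Let $r=a$ if $E=1$ and $r=b$ if $E=0$. Then (\ref{eq:main}) is an
instance of a fixed tautology, and both lines (\ref{eq:pattern}) are
(\ref{eq:ones}).

\sccase{2}: $E=y_j$. Take a single node $w=r$ which tests $y_j$, with
$s_1(w)=a$ and $s_0(w)=b$. Put $\delta(w)$ into slot $j$ and $1$ into
all other slots. By (\ref{eq:slot}) we have
\[
K(\vec B)\lequiv\big(\delta(w)\land K(1,\ldots,1)\big),\qquad
K(\vec B^c)\lequiv\big(\delta^c(w)\land K(1,\ldots,1)\big).
\]
The first line gives (\ref{eq:main}), whose consequent is $\delta(w)$.
The second line and (\ref{eq:ones}) give (\ref{eq:pattern}).

\sccase{3}: $E=E'\circ E''$. Let $P'$ and $P''$ be the programs for
$E'$ and $E''$. By one substitution into each of the three lines for
$E''$, rename the nodes $w$ of $P''$, together with $w^0$ and $w^1$,
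so that the programs have no node in common.

Let $\circ$ be $\nand$. Apply $\{a\is b,b\is a\}$ to $P''$ and its
line (\ref{eq:main}), and call the resulting root and layout $r''$ and
$\vec B''$. Then apply $\{a\is r'',b\is a\}$ to $P'$ and its line
(\ref{eq:main}), and call the resulting root and layout $r'$ and
$\vec B'$. The patterns are not affected. We have derived
\[
K(\vec B')\impl\big(r'\lequiv\ite(E',r'',a)\big),\qquad
K(\vec B'')\impl\big(r''\lequiv\ite(E'',b,a)\big).
\]
The new program is the union of the two modified programs, with root
$r'$ and layout $B_j=B_j'\land B_j''$. It is acyclic because no edge
leads from $P''$ to $P'$. An instance of (\ref{eq:merge}) is
$K(\vec B)\lequiv(K(\vec B')\land K(\vec B''))$. Since
$\ite(x,\ite(y,b,a),a)$ is equivalent to $\ite(x\nand y,a,b)$, an
elementary inference gives (\ref{eq:main}). The lines
(\ref{eq:pattern}) follow from those of the two programs and two more
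instances of (\ref{eq:merge}).

For $\land$ and $\lor$ we leave the exits of $P''$ unchanged and apply
$\{a\is r''\}$ and $\{b\is r''\}$, respectively, to $P'$. The rest of
the argument is the same.

\sccase{4}: $E=E'\{y_j\is c\}$. Let the program for $E'$ have nodes
$W$, root $r$ and layout $\vec A$. Let $W_j$ be the set of its nodes
which test $y_j$. Define $\rho$ on $W\cup\{a,b\}$ by
\[
\rho(w)=\rho(s_c(w))\quad\text{if $w\in W_j$},\qquad
\rho(w)=w\quad\text{otherwise}.
\]
This is well defined by acyclicity, and no value of $\rho$ lies in
$W_j$. We extend $\rho$ to a substitution by $\rho(y_j)=c$.

The new program has the nodes $W\setminus W_j$, the successors
$\rho(s_0(w))$ and $\rho(s_1(w))$, and the root $\rho(r)$. Its edges
come from paths of the old program, so it is acyclic. Its nodes test
variables occurring in $E$. For $w\in W\setminus W_j$, the formula
$\delta(w)\rho$ is exactly the formula $\delta(w)$ of the new program.
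Hence $B_j=1$ and $B_l=A_l\rho$ for $l\neq j$ define a layout. Its
patterns are those of $\vec A$ with slot $j$ replaced by $1$.

For both $d\in\{0,1\}$, an instance of (\ref{eq:slot}) is therefore
\[
K(\vec A^d)\lequiv\big(A_j^d\land K(\vec B^d)\big).
\]
Together with the old lines (\ref{eq:pattern}), this gives the new
lines (\ref{eq:pattern}) and also the line $A_j^c$. To the latter we
apply the substitution
\[
\big\{\,w^d\is\rho(s_d(w))\ \big|\ w\in W_j,\ d\in\{0,1\}\,\big\}.
\]
It maps each conjunct $\delta^c(w)$ to
\[
\rho(s_c(w))\lequiv\ite\big(c,\rho(s_1(w)),\rho(s_0(w))\big).
\]
Since $\rho(w)=\rho(s_c(w))$, this formula is $\delta(w)\rho$. Thus a
single substitution has produced the line $A_j\rho$.

Finally, applying $\rho$ to the old line (\ref{eq:main}) and
instantiating (\ref{eq:slot}) gives
\[
K(\vec A\rho)\impl\big(\rho(r)\lequiv\ite(E,a,b)\big),\qquad
K(\vec A\rho)\lequiv\big(A_j\rho\land K(\vec B)\big).
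\]
The new line (\ref{eq:main}) follows from these two lines and
$A_j\rho$ by an elementary inference. This completes the induction.

\medskip
Since $E_m$ contains no variable, its program has no nodes. Hence its
root $r$ is an exit and $\vec B=\vec B^0$. By $\mathsf{MP}$ we obtain
$r\lequiv\ite(E_m,a,b)$. The substitution $\{a\is 1,b\is 0\}$ and an
elementary inference give $v\lequiv E_m$ for some $v\in\{0,1\}$. By
soundness, $v$ is the value of $E_m$. Throughout, the programs
determine only the substitutions. The rules and premises are
determined by the description of the sequence. \qed
\end{proof}

\begin{remark}\label{rem:any}
We used only substitutions and elementary inferences. The proposition
therefore holds in every substitution Frege system with variable-free
formulas for $0$ and $1$, whether $\nand$, $\land$ and $\lor$ are
primitive or defined.
\end{remark}

\section{Linear bounds on the length of proofs}\label{sec:bounds}

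It remains to connect the expansion of a QBF with its Skolem terms. No
congruence property of the Skolem symbols is available, and none is
needed.

\begin{lemma}\label{lem:refute}
Let $Q_1y_1\ldots Q_ky_k\,F$ be a closed QBF, where the formula $F$
has $d$ distinct subformulas. Let $A,t_1,\ldots,t_k$ be terms in which
no $y_j$ occurs, and let $\tau=\{y_1\is t_1,\ldots,y_k\is t_k\}$.
Assume that, whenever $Q_i=\forall$, the term $t_i$ is a variable
which does not occur in $A,t_1,\ldots,t_{i-1}$. From the QBF one can
compute in polynomial time a skeleton of length $O(d+k)$ which, if the
QBF is false, is the skeleton of an \SF{} deduction of $\neg A$ from
$A\impl F\tau$.
\end{lemma}

\begin{proof}
Let $F_k=F$ and
\[
F_{i-1}=F_i\{y_i\is 0\}\circ_i F_i\{y_i\is 1\},
\]
where $\circ_i$ is $\land$ if $Q_i=\forall$ and $\lor$ otherwise. Then
$F_0$ has no variables, has the truth value of the QBF, and ends an
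expansion sequence of length $O(d+k)$. Let $A_0=A$ and
$A_i=A_{i-1}\land(y_i\lequiv t_i)$. We derive $A_i\impl F_i$ by
downward induction on $i$.

\base: $i=k$. For $j=k,\ldots,0$ derive $A_k\impl A_j$, and from these
the lines $A_k\impl(y_j\lequiv t_j)$. For each subformula $G$ of $F$,
from the inside out, one elementary inference gives
$A_k\impl(G\lequiv G\tau)$. With $A_k\impl A$ and the hypothesis we
obtain $A_k\impl F$. This takes $O(d+k)$ lines.

\ih: Suppose that $A_i\impl F_i$ has been derived and $i\geq 1$.

\step: The variable $y_i$ occurs neither in $A_{i-1}$ nor in $t_i$.
Substitution gives
\[
\big(A_{i-1}\land(c\lequiv t_i)\big)\impl F_i\{y_i\is c\}
\qquad\text{for $c=0,1$}.
\]
If $Q_i=\exists$, then $A_{i-1}\impl F_{i-1}$ follows from these two
lines by an elementary inference. If $Q_i=\forall$, then $t_i$ is a
variable which occurs neither in $A_{i-1}$ nor in $F_i$. We substitute
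$c$ for $t_i$ in the line for $c$, and again an elementary inference
gives $A_{i-1}\impl F_{i-1}$.

\medskip
We arrive at $A\impl F_0$. Append the proof of $v\lequiv F_0$ from
Proposition~\ref{prop:eval}. Then append the skeleton of the
elementary inference from $A\impl F_0$ and $0\lequiv F_0$ to $\neg A$.
If the QBF is false, then $v=0$ and this inference applies. \qed
\end{proof}

An \emph{instruction} for \Rfo{} names an input clause, or it names
the premises and the literals of a resolution or factoring step. It
succeeds if the required mgu exists.

\begin{theorem}\label{thm:main}
Every false closed PCNF $\Phi$ has a refutation in $\Rfo+\Skn$ of
length $O(\|\Phi\|)$. Moreover, from any closed PCNF $\Phi$ one can
compute in polynomial time a list of $O(\|\Phi\|)$ instructions such
that $\Phi$ is false iff all of them succeed and the last one yields
$\Box$.
\end{theorem}

\begin{proof}
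Let $\Phi=Q_1x_1\ldots Q_kx_k\,M$. Let $F$ be the conjunction of the
formulas $F_C$ for $C\in M$, with each $x_i$ renamed to a new variable
$y_i$. Put $A=1$ and $t_i=x_i\sigma_\Phi$. A universal variable $x_i$
occurs in no $t_j$ with $j<i$, so Lemma~\ref{lem:refute} applies. The
line $1\impl F\tau$ follows from the hypotheses $F_C\sigma_\Phi$ by
$O(|M|)$ elementary inferences. If $\Phi$ is false, the lemma gives
$\neg 1$, and hence $0$, in $O(\|\Phi\|)$ lines.
Proposition~\ref{prop:lift} turns this deduction into an \Rfo{}
refutation of length $O(\|\Phi\|)$.

The skeleton, and from it the instructions, are computed without
knowing the truth value of $\Phi$. If the instructions yield $\Box$,
then $\Phi$ is false by Proposition~\ref{prop:sound}. \qed
\end{proof}

The bound is optimal. For instance, every refutation of the
existential closure of
$x_1\land\bigwedge_{i<k}(\neg x_i\lor x_{i+1})\land\neg x_k$ has to
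use all clauses of the matrix, by Proposition~\ref{prop:sound}. The
theorem also shows where the work goes: deciding whether the
instructions succeed is $\mathsf{PSPACE}$-hard.

\begin{theorem}\label{thm:sf}
In every substitution Frege system, every tautology with $d$ distinct
subformulas has a proof of length $O(d)$.
\end{theorem}

\begin{proof}
First consider \SF{} and a tautology $\varphi(x_1,\ldots,x_k)$. The
QBF $\exists y_1\ldots\exists y_k\,\neg\varphi(y_1,\ldots,y_k)$ is
false. Apply Lemma~\ref{lem:refute} with $t_i=x_i$ and
$A=\neg\varphi$. The hypothesis is $\neg\varphi\impl\neg\varphi$,
which has a proof of constant length. We get $\neg\neg\varphi$, and
then $\varphi$, in $O(d)$ lines.

Now let $\varphi$ be a tautology in the language of another system.
Express its connectives by fixed formulas over $0$, $1$ and $\nand$.
The result $\varphi'$ has $O(d)$ distinct subformulas and hence an
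\SF{} proof of length $O(d)$. In this proof, express $0$, $1$ and
$\nand$ by fixed formulas of the other system; for $0$ and $1$ use a
variable which occurs nowhere else. This translation commutes with
substitutions, and it turns axioms and $\mathsf{MP}$ into elementary
inferences. We obtain a proof of length $O(d)$ of the translation
$\varphi''$ of $\varphi'$. One elementary inference for each
subformula $\psi$ of $\varphi$ gives $\psi\lequiv\psi''$, and
$\varphi$ follows. \qed
\end{proof}

A matching lower bound comes from counting skeletons, which is the
method of Urquhart \cite{Urq97}.

\begin{proposition}\label{prop:lower}
In every substitution Frege system, there is for each $k$ a
permutation $\pi$ of $\{1,\ldots,k\}$ such that every proof of
\[
\varphi_\pi\colon\quad
(x_1\land\cdots\land x_k)\impl(x_{\pi(1)}\land\cdots\land x_{\pi(k)})
\]
has length $\Omega(k)$.
\end{proposition}

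\begin{proof}
Fix the skeleton of some proof. We assign to each of its lines a
tautology which generalizes that line in every proof with this
skeleton. For $\mathsf{Subst}$, copy the formula assigned to the
premise. For a schematic rule or axiom, take variable-disjoint
variants of the formulas assigned to the premises, unify them with the
premises of the rule, and apply the mgu to its conclusion.

Suppose that $\varphi_\pi$ and $\varphi_{\pi'}$, with $\pi\neq\pi'$,
have proofs with the same skeleton. Then $\varphi_\pi=G\theta$ and
$\varphi_{\pi'}=G\theta'$ for a tautology $G$. For each variable $x$
of $G$, the formulas $x\theta$ and $x\theta'$ differ only in the
variables at their leaves. Let $x\theta''$ be obtained by putting a
new variable $z$ at each leaf where they differ. Then $G\theta''$ has
the antecedent $x_1\land\cdots\land x_k$, and $z$ is a conjunct of its
consequent. So $G\theta''$ is not a tautology, a contradiction.

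Hence $k!$ different skeletons are needed. There are only
$2^{O(l\log l)}$ skeletons of length at most $l$, and the claim
follows. \qed
\end{proof}

\begin{corollary}\label{cor:tight}
Fix a substitution Frege system whose connectives include $\land$ and
$\impl$. The maximal length of a shortest proof is
\begin{enumerate}
\item $\Theta(n)$ for tautologies with at most $n$ symbols, where a
  variable counts as one symbol, and
\item $\Theta(n/\log n)$ for tautologies written with at most $n$
  letters of a fixed finite alphabet, where variables carry binary
  indices.
\end{enumerate}
\end{corollary}
\noindent
The first item is immediate, and the second is proved in the appendix.
There we also apply Proposition~\ref{prop:eval} to intuitionistic
logic.

\begin{theorem}\label{thm:ipc}
In a Hilbert calculus for intuitionistic propositional logic with
finitely many axioms, $\mathsf{MP}$ and $\mathsf{Subst}$, every
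theorem with $d$ distinct subformulas has a proof of length $O(d^4)$.
\end{theorem}

Hrube\v{s} \cite{Hru07} proved an exponential lower bound on the
number of lines in intuitionistic Frege systems, and Je\v{r}\'abek
\cite{Jer09} showed that substitution gives short proofs of such hard
formulas. By Theorem~\ref{thm:ipc}, no other choice of formulas can
give a superpolynomial bound on the number of lines once substitution
is present.

\section{Polynomial simulations and separations of calculi}
\label{sec:size}

We now count symbols. The calculus \EFred{} \cite{BBCP20,CS24} refutes
a PCNF by deriving $0$ from its clauses with Frege rules, extension
axioms and universal reduction. An extension axiom $q\lequiv G$
introduces a new existential variable $q$, which is placed in the
prefix to the right of all variables of $G$. Reduction infers
$L\{u\is c\}$ from $L$, where $c\in\{0,1\}$, $u$ is universal, and no
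existential variable of $L$ is to the right of $u$. We take
$0,1,\neg,\land,\lor,\impl$ as connectives. Their abbreviations in
Sect.~\ref{sec:trans} do not repeat arguments, so they increase sizes
only by a constant factor.

\begin{theorem}\label{thm:sim}
$\Rfo+\Skn$ polynomially simulates \EFred.
\end{theorem}

The proof adapts the elimination of extension axioms by substitution
from \cite{CR79} to the presence of a quantifier prefix.

\begin{proof}
Consider a refutation of $\Phi$ and write $\sigma$ for $\sigma_\Phi$.
Let $q_1\lequiv G_1,\ldots,q_m\lequiv G_m$ be the extension axioms, in
the order of the $q_i$ in the prefix. We treat the $q_i$ as
first-order variables. Let $D_0=1$ and
$D_i=D_{i-1}\land(q_i\lequiv G_i\sigma)$. By induction, we derive
$D_m\impl L\sigma$ in \SF{} from the hypotheses $F_C\sigma$, for every
line $L$ of the refutation.

\sccase{1}: $L$ is a clause $C$ of the matrix or an extension axiom.
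Then $L\sigma$ follows from $F_C\sigma$ by $O(|C|)$ elementary
inferences, or it is a conjunct of $D_m$.

\sccase{2}: $L$ is obtained by a Frege rule. One elementary inference
suffices.

\sccase{3}: $L=L'\{u\is c\}$ is obtained by reduction. Let
$q_1,\ldots,q_i$ be the extension variables left of $u$. For $l>i$,
the variable $q_l$ does not occur in $L'\sigma$, $D_{l-1}$ or
$G_l\sigma$. Hence $\{q_l\is G_l\sigma\}$ turns $D_l\impl L'\sigma$
into
\[
\big(D_{l-1}\land(G_l\sigma\lequiv G_l\sigma)\big)\impl L'\sigma,
\]
and $D_{l-1}\impl L'\sigma$ follows. Doing this for $l=m,\ldots,i+1$
gives $D_i\impl L'\sigma$. The variable $u$ occurs neither in $D_i$
nor in a Skolem term of $L'\sigma$. So $\{u\is c\}$ yields
$D_i\impl L\sigma$, from which $D_m\impl L\sigma$ follows.

\medskip
From the last line $D_m\impl 0$ we remove all definitions as in Case~3
and obtain $0$. The deduction has polynomially many lines, each of
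polynomial size. Proposition~\ref{prop:lift} completes the proof. \qed
\end{proof}

The strongest instantiation-based calculus of \cite{Egly16} is
$\IRcalc(P,M,\Delta,\sigma_v)$. It adds extensions $\Delta$ to the
PCNF with prefix $P$ and matrix $M$. It then replaces some universal
variables $x$ by existential variables $x\sigma_v$ to their left, and
refutes the resulting PCNF in \IRcalc.

\begin{corollary}\label{cor:sim}
$\Rfo+\Skn$ polynomially simulates \IRMcalc, long-distance
Q-resolution (also in its variant $\mathsf{LQU}^+$), merge resolution,
and $\IRcalc(\cdot,\cdot,\cdot,\cdot)$.
\end{corollary}

\begin{proof}
Chew and Slivovsky \cite{CS24} showed that \EFred{} polynomially
simulates \IRcalc{} and all listed calculi except the last one. For
the last one, their result gives an \EFred{} refutation of the PCNF
with matrix $M\sigma_v\cup\Delta$. We repeat the proof of
Theorem~\ref{thm:sim} for the original PCNF. The list of definitions
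now also contains the extensions in $\Delta$ and, for each replaced
variable $x$, the formula $x\lequiv x\sigma_v$ at the position of $x$.
Under $D_m$, the clauses of $M\sigma_v\cup\Delta$ have short
deductions from those of $M$, which settles Case~1.

Case~3 remains valid. A replaced variable $x$ occurs in no line of the
refutation, and it occurs in the Skolem term of $e$ only if $e$ is to
the right of $x$. So if $x=q_l$ is to the right of $u$, it does not
occur in $L'\sigma$, $D_{l-1}$ or $G_l\sigma$. \qed
\end{proof}

Thus three input clauses suffice for the simulation of \IRMcalc{}
asked about in \cite{Egly16}, and no new inference rule is required.
The three clauses cannot be omitted from Theorems~\ref{thm:main} and
\ref{thm:sim}.

\begin{proposition}\label{prop:php}
$\Rfo+\Skn$ is exponentially stronger than $\Rfo+\Sk$ with respect to
both length and size.
\end{proposition}

\begin{proof}
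Take the existential closures of the pigeonhole formulas. Their
translations under $\Sk$ are ground, so \Rfo{} is propositional
resolution and needs exponential length \cite{Hak85}. The formulas
have extended Frege refutations of polynomial size \cite{CR79}, to
which Theorem~\ref{thm:sim} applies. \qed
\end{proof}

Finally we consider the converse of Theorem~\ref{thm:sim}. The
formulas in the proof are a variant of those used by Chew and Clymo
\cite{CC20} for the calculus QRAT.

\begin{theorem}\label{thm:sep}
If \EFred{} polynomially simulates $\Rfo+\Skn$, then
$\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.
\end{theorem}

\begin{proof}
Let $\Psi(\vec z)=Q_1x_1\ldots Q_kx_k\,M(\vec z,\vec x)$ be a PCNF of
polynomial size which defines a $\mathsf{PSPACE}$-complete language on
inputs $\vec z$ of a given length. Let $M'(\vec z,\vec x',\vec v)$ be
the usual clause form of $\neg M(\vec z,\vec x')$ with definition
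variables $\vec v$. Let $Q_i'$ be the dual of $Q_i$. Consider
\[
\exists\vec z\,\forall u\,Q_1x_1\ldots Q_kx_k\,
Q_1'x_1'\ldots Q_k'x_k'\,\exists\vec v\
\big((u\lor M)\land(\neg u\lor M')\big),
\]
where $u$ and $\neg u$ are added to each clause of $M$ and $M'$,
respectively. The part after $\forall u$ is equivalent to
$\Psi(\vec z)$ if $u=0$ and to $\neg\Psi(\vec z)$ if $u=1$. So the QBF
is false, and every winning strategy of the universal player sets $u$
to the value of $\Psi(\vec z)$.

We give a refutation of polynomial size in \SF. Let $\vec c$ be the
Skolem constants for $\vec z$. Substituting $0$ for $u$ in the first
group of hypotheses, we derive $M(\vec c,\vec t)$. In the second group
we substitute $1$ for $u$ and $0$ for all universal $x_i$, and derive
$\neg M(\vec c,\vec t')$. Here $t_i$ is $x_i$ or a Skolem term whose
variables are among $x_1,\ldots,x_{i-1}$, and likewise for $t_i'$ and
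the primed variables. Let $A_0=1$ and
$A_i=A_{i-1}\land(t_i\lequiv t_i')$. As in the base case of
Lemma~\ref{lem:refute} we derive
$A_k\impl(M(\vec c,\vec t)\lequiv M(\vec c,\vec t'))$, and hence
$\neg A_k$. For each $i$, exactly one of $t_i$ and $t_i'$ is a
variable, and it occurs neither in the other term nor in $A_{i-1}$.
Substituting the other term for it leads from $\neg A_i$ to
$\neg A_{i-1}$. We arrive at $\neg 1$ and thus at $0$.

By Proposition~\ref{prop:lift}, the QBF has a refutation of polynomial
size in $\Rfo+\Skn$. From an \EFred{} refutation one can extract
circuits for a winning universal strategy whose size is polynomial in
the size of the refutation \cite{BBCP20}. A simulation would therefore
give circuits of polynomial size for $\Psi$. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

We determined how many inferences are needed when variables can be
instantiated by formulas. For first-order resolution on QBFs with a
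symbol for the Sheffer stroke, and for substitution Frege systems on
tautologies, linearly many suffice and are sometimes necessary. The
inferences can be read off the input, and unification does the
remaining work. A superlinear lower bound for these calculi must
therefore take the size of lines into account. With respect to size,
plain first-order resolution with three additional clauses is at least
as strong as extended QBF Frege.

\medskip
\noindent
\emph{Open problems and future research directions:}
Our substitutions replace exponentially many variables at once. We do
not know whether polynomially many lines suffice if $\mathsf{Subst}$
replaces only one variable at a time, a restriction studied in
\cite{Urq05}. The exact position of $\Rfo+\Skn$ among the quantified
sequent calculi with respect to size is open, and so is the best
exponent in Theorem~\ref{thm:ipc}. For proof search,
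Theorem~\ref{thm:main} shifts the problem from the choice of
inferences to the representation of terms. It would be useful to find
classes of QBFs for which the terms in our refutations have compressed
representations that support unification.

\newpage
\appendix

\section{Remaining proofs}

\noindent
\textbf{Corollary~\ref{cor:tight}, item 2.} \emph{For tautologies with
at most $n$ letters, the maximal length of a shortest proof is
$\Theta(n/\log n)$.}

\begin{proof}
The formulas $\varphi_\pi$ have $O(k\log k)$ letters, so the lower
bound follows from Proposition~\ref{prop:lower}.

For the upper bound, let $\varphi$ be a tautology with $n$ letters and
let $\lambda=\varepsilon\log n$ for a small constant $\varepsilon>0$.
Call an occurrence of a subformula \emph{large} if it has more than
$\lambda$ letters, and \emph{small} otherwise. The minimal large
occurrences are disjoint, so there are at most $n/\lambda$ of them.
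Hence at most $n/\lambda$ occurrences have two or more large immediate
subformulas. Call the occurrences of these two kinds \emph{special}.

The other large occurrences have exactly one large immediate
subformula, and they form $O(n/\lambda)$ chains. One step upwards in a
chain adds $O(\lambda)$ letters. Cut each chain into segments which
add $O(\lambda)$ letters each, such that all segments but the last add
at least $\lambda$ letters. Different segments add disjoint sets of
letters, so there are $O(n/\lambda)$ segments.

A segment leads from a subformula $\psi$ to $C(\psi)$, where $C(z)$ is
a formula with $O(\lambda)$ letters and $z$ is a new variable. If
$\varepsilon$ is small enough, there are $O(\sqrt n)$ different such
formulas $C$ and $O(\sqrt n)$ different small subformulas. For each
$C$ we prove
\[
C(z)\lequiv\ite(z,C(1),C(0))
\]
by one elementary inference for each subformula of $C$. This takes
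$O(\lambda\sqrt n)$ lines altogether.

We define formulas $\psi^*$ from the inside out. If $\psi$ is small or
a variable, then $\psi^*=\psi$. For any other special $\psi$, the
formula $\psi^*$ has the same main connective, applied to the starred
immediate subformulas. For a segment, let
$C(\psi)^*=\ite(\psi^*,C(1),C(0))$. Each line $\psi\lequiv\psi^*$
follows from earlier ones by at most one substitution and one
elementary inference. So $\varphi\lequiv\varphi^*$ has a proof of
length $O(n/\lambda+\lambda\sqrt n)=O(n/\log n)$. The same bound holds
for the number of distinct subformulas of the tautology $\varphi^*$.
Apply Theorem~\ref{thm:sf} to $\varphi^*$. \qed
\end{proof}

\noindent
\textbf{Theorem~\ref{thm:ipc}.} \emph{In intuitionistic propositional
logic with $\mathsf{MP}$ and $\mathsf{Subst}$, every theorem with $d$
distinct subformulas has a proof of length $O(d^4)$.}

\begin{proof}
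The connectives $\impl,\land,\lor$ and $0$ are now primitive, with
$\neg A:=A\impl 0$ and $1:=\neg 0$. Elementary inferences are
instances of fixed intuitionistically valid entailments. Let
$\psi_1,\ldots,\psi_d$ be the subformulas of the theorem
$\varphi=\psi_d$.

We use the cut-free sequent calculus in which antecedents are sets and
principal formulas are retained \cite{TS00}. Its axioms are
$S\Rightarrow\chi$ with $\chi\in S$ or $0\in S$. Only subformulas of
$\varphi$ occur in a proof of $\emptyset\Rightarrow\varphi$. Every
axiom or inference in such a proof has one of $O(d^2)$ \emph{types}. A
type consists of a succedent $\psi_j$, a set $U$, and at most two
pairs $(T,\psi_l)$, where $U$ and each $T$ contain at most one
subformula. It infers $S\Rightarrow\psi_j$ from the sequents
$S\cup T\Rightarrow\psi_l$, provided that $U\subseteq S$. For each
type, $\psi_j$ follows from $U$ and the formulas
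$\bigwedge T\impl\psi_l$ by an elementary inference. Antecedents only
grow along a branch, and repetitions of sequents can be removed. Hence
$\emptyset\Rightarrow\varphi$ has a proof with at most $H=d(d+1)$
sequents on each branch.

Take new variables $y_1,\ldots,y_d$. Let $y_U$ be $y_i$ if
$U=\{\psi_i\}$, and $1$ if $U$ is empty. Let $\theta_T$ be
$\{y_i\is 1\}$ if $T=\{\psi_i\}$, and the empty substitution if $T$ is
empty. Define $E_{0,j}=0$ and
\[
E_{h+1,j}=\bigvee_{\text{types with succedent $\psi_j$}}
\Big(y_U\land\bigwedge_{(T,\psi_l)}E_{h,l}\theta_T\Big).
\]
Under the assignment which makes $y_i$ true iff $\psi_i\in S$, the
formula $E_{h,j}$ is true iff $S\Rightarrow\psi_j$ has a proof with at
most $h$ sequents on each branch. Let $\zeta$ substitute $0$ for all
$y_i$. Then $E=E_{H,d}\zeta$ is a true formula without variables. It
ends an expansion sequence of length $O(d^4)$ in which only $\land$
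and $\lor$ are used for $\circ$. We prove $E\impl\varphi$ and $E$.

\smallskip
\emph{Proof of $E\impl\varphi$.} Let
$A=\bigwedge_i(y_i\impl\psi_i)$. In $O(d^2)$ lines we prove
$(A\land y_i)\impl\psi_i$ and $(A\land\psi_i)\impl A\{y_i\is 1\}$ for
all $i$. We derive $(A\land E_{h,j})\impl\psi_j$ for all $j$ by
induction on $h$. The case $h=0$ is trivial. For the step, apply
$\theta_T$ to the line for $h$ and $l$. With the preparatory lines
this gives
\[
(A\land E_{h,l}\theta_T)\impl
\big({\textstyle\bigwedge T}\impl\psi_l\big).
\]
So a constant number of lines shows that $A$ and any one disjunct of
$E_{h+1,j}$ imply $\psi_j$. Collecting the disjuncts takes one more
elementary inference for each of them. One level of the induction thus
costs $O(d^2)$ lines. Finally, apply $\zeta$ to the line for $H$ and
$d$, and prove $A\zeta$ in $O(d)$ lines.

\smallskip
\emph{Proof of $E$.} Adding the axiom $\neg\neg x\impl x$ gives a
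classical substitution Frege system. By Proposition~\ref{prop:eval}
and Remark~\ref{rem:any}, it proves $E$ in $O(d^4)$ lines. As in
Glivenko's theorem, put $\neg\neg$ in front of every line. Axioms and
$\mathsf{MP}$ become intuitionistic elementary inferences, and
substitutions remain substitutions. This proves $\neg\neg E$.

Let $D=\bigwedge_i(y_i\lor\neg y_i)$. In $O(d^2)$ lines we prove
$D\impl(y_i\lor\neg y_i)$ and $D\impl D\{y_i\is c\}$ for all $i$ and
$c$. Then we derive $D\impl(G\lor\neg G)$ for each member $G$ of the
expansion sequence in turn, with at most one substitution and one
elementary inference per member. Applying $\zeta$ to the last of these
lines and proving $D\zeta$ gives $E\lor\neg E$. Together with
$\neg\neg E$ we obtain $E$. \qed
\end{proof}

\end{document}
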